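\documentclass[reqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Supersonic Euler-Poisson flows in convergent nozzles\\ of arbitrary length: stability and resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
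\maketitle

\begin{abstract}
We study the structural stability of radial supersonic solutions to the steady Euler-Poisson system in a two-dimensional convergent nozzle, under perturbations with nonzero vorticity. Xing and Zhang proved stability on an initial portion of the nozzle. We determine exactly the lengths for which stability holds. For every radial supersonic flow, it holds for all lengths outside a finite set, which is given by the zeros of explicit linear ordinary differential equations, and it fails at each length in this set. The set is empty when the entrance electric field exceeds an explicit threshold, so that the flow is then stable in the whole nozzle. We also show by an example that the set can be nonempty for a flow with strictly increasing Mach number. The proofs use no multiplier for the coupled system. They rest on a reduction to a Fredholm equation for the electric potential.
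\end{abstract}
\begin{center}
\begin{minipage}{5.5in}
Mathematics Subject Classifications 2020: 35M32, 35Q35, 35B34, 76J20.\\
Key words: Euler-Poisson system, supersonic flow, vorticity, structural stability, resonance.
\end{minipage}
\end{center}

\section{Introduction}

In the hydrodynamic description of semiconductors and plasmas \cite{MRS}, a steady stream of electrons moving in its own electric field obeys the Euler-Poisson system
\begin{equation}\label{ep}
\begin{cases}
\operatorname{div}(\rho\mathbf u)=0,\\
\operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla P=\rho\nabla\Phi,\\
\operatorname{div}(\rho\mathbf u\mathscr B)=\rho\mathbf u\cdot\nabla\Phi,\\
\Delta\Phi=\rho-b.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $\mathbf u$, the pressure $P$ and the electric potential $\Phi$, while the ion density $b>0$ is given. For an adiabatic exponent $\gamma>1$, the entropy $S$, the sound speed $c$, the Bernoulli function $\mathscr B$ and the Mach number $M$ are defined by
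\[
P=e^S\rho^\gamma,\qquad c^2=\frac{\gamma P}{\rho},\qquad \mathscr B=\frac{|\mathbf u|^2}{2}+\frac{c^2}{\gamma-1},\qquad M=\frac{|\mathbf u|}{c}.
\]
We consider supersonic flows ($M>1$) in the plane sector
\[
\{r_1<|\mathbf x|<r_2,\ |\theta|<\theta_0\},\qquad 0<r_1<r_2,\quad 0<\theta_0<\tfrac\pi2,
\]
which enter through the outer arc and move towards the vertex.

Subsonic solutions of \eqref{ep} are by now rather well understood. We refer to \cite{DM} for small currents, to \cite{BDX14,BDX16} for the stability of backgrounds with large variations, to \cite{XZsub} for convergent nozzles, and to \cite{BDX26} for global uniqueness.

In the supersonic regime, \eqref{ep} couples a hyperbolic system with an elliptic equation. Its stability theory was initiated by Bae, Duan, Xiao and Xie \cite{BDXX}, who treated flat nozzles by means of a weighted energy estimate. Their multiplier method has been carried over to cylinders \cite{BP21,BP23}, to divergent nozzles \cite{DWX,Park}, and to cylindrical and spiral flows \cite{WZ1,WZ2}. The work closest to ours is that of Xing and Zhang \cite{XZ}. They start from the radial flows of Bae and Park \cite{BPark}, which have increasing Mach number throughout a convergent nozzle of length $\R=r_2-r_1$. Combining the multiplier method with the decomposition of Weng \cite{Weng}, they prove stability under rotational perturbations in nozzles of length $R\le\bar R$, for some $\bar R<\R$. The bound $\bar R$ comes from a Riccati equation for the multiplier, whose solution has to stay positive. To our knowledge, a restriction of this kind is present in all multi-dimensional stability results for flows that are supersonic along the nozzle. It need not be numerically small (see the appendix of \cite{BDX23} for a transonic case), but it has been unclear whether it belongs to the problem or to the method.

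The purpose of this paper is to answer this question for the problem of \cite{XZ}.
\begin{itemize}
\item For an arbitrary radial supersonic background, stability holds if and only if $R\in(0,\R]$ avoids a finite set of \emph{resonant lengths} (Theorem \ref{thm1}).
\item For a strong entrance field there is no resonant length. In particular one can take $R=\R$, and the condition on $r_2/r_1$ imposed in \cite{XZ} is not needed (Theorem \ref{thm2}).
\item It is natural to expect that an increasing Mach number alone excludes resonance. This is false (Theorem \ref{thm3}).
\end{itemize}

The main idea is to eliminate the fluid variables. For a given potential, the Euler equations form a symmetric hyperbolic system in the direction of the flow, and they can be solved across the whole nozzle. The resulting density is one derivative smoother than $\Delta\Phi$. Hence the linearized problem is a compact perturbation of a boundary value problem for the Laplacian, and its kernel can be found by separation of variables. The same gain of a derivative closes the nonlinear iteration. From \cite{BDXX,XZ} we borrow the reflection across the walls, and the idea that the stream function gives the transported quantities one additional derivative.

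Section 2 contains the formulation of the problem and the three theorems. The linearized problem is analyzed in Section 3, where Theorem \ref{thm2} is also proved. Section 4 completes the proof of Theorem \ref{thm1}. The resonant example is constructed in Section 5.

\section{The nonlinear problem and main results}

As in \cite{XZ}, let $\hat r=|\mathbf x|$ and $r=r_2-\hat r$. Let $U$ be the velocity component pointing to the vertex and $V$ the angular component. We shall mostly use the variable
\[
t=\ln\frac{r_2}{\hat r}\in[0,T_0],\qquad T_0=\ln\frac{r_2}{r_1},\qquad \partial_t=\hat r\,\partial_r,
\]
and we regard functions of $r$ as functions of $t$ without changing their names. For classical flows with $\rho>0$, the system \eqref{ep} is equivalent to
\begin{equation}\label{EP}
\begin{cases}
(\hat r\rho U)_t+(\hat r\rho V)_\theta=0,\\
\rho(UU_t+VU_\theta+V^2)+P_t=\rho\Phi_t,\\
\rho(UV_t+VV_\theta-UV)+P_\theta=\rho\Phi_\theta,\\
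US_t+VS_\theta=0,\\
\Phi_{tt}+\Phi_{\theta\theta}=\hat r^2(\rho-b).
\end{cases}
\end{equation}
The pseudo-Bernoulli function $\K=\mathscr B-\Phi$ then satisfies $U\K_t+V\K_\theta=0$.

Fix positive constants $b_0,\rho_0,U_0,P_0$ and a real number $E_0$. Let $S_0,c_0,M_0$ be the corresponding entropy, sound speed and Mach number, assume that $M_0>1$, and put $J=r_2\rho_0U_0$. Consider the radial solution with $b=b_0$, $V=0$ and $\K=0$ whose entrance values are $(\rho,U,P,\Phi_r)=(\rho_0,U_0,P_0,E_0)$. With a dot denoting $\mathrm d/\mathrm dt$ and $F=\dot{\bar\Phi}$, it is determined by
\begin{equation}\label{bg}
\begin{gathered}
\dot{\bar U}=a\bar U,\qquad \dot F=\hat r^2(\bar\rho-b_0),\qquad (\bar U,F)(0)=(U_0,r_2E_0),\\
a=\frac{F-\bar c^2}{\bar U^2-\bar c^2},\qquad \bar\rho=\frac{J}{\hat r\bar U},\qquad \bar c^2=c_0^2\Big(\frac{\bar\rho}{\rho_0}\Big)^{\gamma-1},\qquad \bar\Phi=\frac{\bar U^2}{2}+\frac{\bar c^2}{\gamma-1}.
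\end{gathered}
\end{equation}
Its Mach number satisfies
\begin{equation}\label{mach}
2\dot{\bar M}/\bar M=(\gamma+1)a-(\gamma-1).
\end{equation}

\begin{definition}
A solution of \eqref{bg} on $[0,T_0]$ with $\bar U>\bar c$ on $[0,T_0]$ is called a \emph{supersonic background}.
\end{definition}

A supersonic background is real analytic in $t$. The backgrounds used in \cite{XZ} are those given by \cite[Proposition 3.1]{BPark} (see \cite[Proposition 2.1]{XZ}): if
\begin{equation}\label{LE}
\ln\frac{r_2}{r_1}<\frac{\gamma+1}{2(\gamma-1)},
\end{equation}
then there is $\check E>0$ such that every $E_0>\check E$ yields a supersonic background with $\dot{\bar M}>0$. Our proofs do not use this result.

For $0<R\le\R=r_2-r_1$ let $\Omega_R=\{0<r<R,\ |\theta|<\theta_0\}$. Its entrance $r=0$, exit $r=R$ and walls $\theta=\pm\theta_0$ are denoted by $\Gamma_{en}$, $\Gamma_{ex}$ and $\Gamma_w$. We write $W=(P,U,V,S)$ and $\bar W=(\bar P,\bar U,0,S_0)$.

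\begin{problem}\label{pro}
Find a solution $W\in C^1(\overline{\Omega_R})$, $\Phi\in C^2(\overline{\Omega_R})$ of \eqref{EP} with $P>0$ and $U>0$ such that\footnote{We fix the sign of $E_0$ and $E_{en}$ so that a positive field pushes the gas towards the exit.}
\begin{equation}\label{BC}
\begin{cases}
(U,V,\K,S,\Phi_r)=(U_{en},V_{en},\K_{en},S_{en},E_{en})&\text{on }\Gamma_{en},\\
\Phi=\Phi_{ex}&\text{on }\Gamma_{ex},\\
V=\Phi_\theta=0&\text{on }\Gamma_w.
\end{cases}
\end{equation}
\end{problem}

The distance of a solution from the background is measured by
\[
\dist(W,\Phi)=\|W-\bar W\|_{C^1(\overline{\Omega_R})}+\|\Phi-\bar\Phi\|_{C^1(\overline{\Omega_R})}.
\]
Let $\T=\mathbb R/4\theta_0\mathbb Z$, and let $|\cdot|_s$ be the norm of $H^s(\T)$. We extend $V_{en}$ to $\T$ by odd reflection across $\theta=\pm\theta_0$, and all other data by even reflection. Set
\begin{gather*}
\mathbf d=(U_{en}-U_0,\,V_{en},\,\K_{en},\,S_{en}-S_0),\\
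\sigma=\|b-b_0\|_{H^2((0,R)\times\T)}+|\mathbf d|_3+|E_{en}-E_0|_{5/2}+|\Phi_{ex}-\bar\Phi(R)|_{7/2}.
\end{gather*}
The compatibility conditions at the walls are contained in the finiteness of $\sigma$. For data satisfying the compatibility conditions of \cite{XZ}, our $\sigma$ is bounded by a constant times the sum of $C^2$, $C^3$ and $C^4$ norms used there.

To describe the exceptional lengths, put
\[
N=\hat r^2\bar\rho,\qquad \beta=\frac1{\bar U^2-\bar c^2},\qquad k_j=\frac{j\pi}{2\theta_0}\quad(j=0,1,2,\dots).
\]
For $k\ge0$ let $\psi_k$ be the component $\psi$ of the solution to the linear initial value problem
\begin{equation}\label{mode}
\begin{cases}
\dot\mu=kv,\\
\dot v+(a-1)v=k\beta(\psi-\bar c^2\mu),\\
\ddot\psi-k^2\psi=N\beta(\bar U^2\mu-\psi),
\end{cases}
\qquad(\psi,\dot\psi,\mu,v)(0)=(1,0,c_0^{-2},0).
\end{equation}

\begin{definition}
A length $R\in(0,\R]$ is \emph{resonant} if $\psi_{k_j}$ vanishes at $t=\ln\frac{r_2}{r_2-R}$ for some $j\ge0$. The set of resonant lengths is denoted by $\Z$.
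\end{definition}

\begin{theorem}\label{thm1}
For every supersonic background the set $\Z$ is finite, and the following alternative holds. All constants depend only on the background, $\theta_0$ and $R$.
\begin{enumerate}[\rm(i)]
\item Let $R\in(0,\R]\setminus\Z$. There are $\sigma_*,\eta_*,C>0$ such that, if $\sigma\le\sigma_*$, Problem \ref{pro} has exactly one solution with $\dist(W,\Phi)\le\eta_*$. It satisfies $U-c\ge\frac12\min(\bar U-\bar c)$ and
\begin{equation}\label{est1}
\|(W-\bar W,\K)\|_{H^3(\Omega_R)}+\|\Phi-\bar\Phi\|_{H^4(\Omega_R)}\le C\sigma.
\end{equation}
If in addition $\K_{en},S_{en}\in H^4(\T)$, then
\begin{equation}\label{est2}
\|(\K,S-S_0)\|_{H^4(\Omega_R)}\le C|(\K_{en},S_{en}-S_0)|_4.
\end{equation}
\item Let $R\in\Z$, and let $j$ be an index for which $\psi_{k_j}$ vanishes at the exit. For $|\eps|\le1$ take
\[
\Phi_{ex}=\bar\Phi(R)+\eps\cos k_j(\theta+\theta_0),
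\]
and leave all other data unperturbed. There is $c_*>0$, independent of $\eps$, such that every solution of Problem \ref{pro} satisfies $\dist(W,\Phi)\ge c_*|\eps|^{1/2}$. In particular, for small $\eps\neq0$ no solution satisfies \eqref{est1}.
\end{enumerate}
\end{theorem}

Thus $\Z$ is precisely the set of lengths for which the stability asserted in \cite[Theorem 2.4]{XZ} breaks down. The next theorem shows that a strong field removes it. Put
\[
\Lambda=\frac{M_0^2}{M_0^2-1},\qquad K=\max\{2,M_0^2\},
\]
\begin{equation}\label{Estar}
E_*=\frac{b_0r_2}{2}+\frac1{r_2}\max\bigg\{2Kc_0^2e^{(\gamma-1)T_0},\ 42^2\,\frac{\Lambda^5T_0^3e^{2T_0}r_2^2J^2}{c_0^4}\bigg\}.
\end{equation}

\begin{theorem}\label{thm2}
Let $\gamma>1$, $0<r_1<r_2$ and $b_0,\rho_0,U_0,P_0>0$ be arbitrary, with $M_0>1$.
\begin{enumerate}[\rm(i)]
\item If $E_0\ge E_*$, then \eqref{bg} defines a supersonic background, and $\Z=\emptyset$ for every $\theta_0$. Hence Theorem \ref{thm1}{\rm(i)} holds for all $R\in(0,\R]$.
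\item Let $\check E$ be any number such that every $E_0>\check E$ yields a supersonic background. Then the values $E_0>\check E$ for which the full length $\R$ is resonant are smaller than $E_*$ and have no accumulation point in $(\check E,\infty)$.
\end{enumerate}
\end{theorem}

The last theorem shows that the exceptional set cannot be dropped from Theorem \ref{thm1}, even under \eqref{LE} and the monotonicity $\dot{\bar M}>0$.

\begin{theorem}\label{thm3}
There exist $\gamma_0>1$, $r_2>r_1>0$ and $b_0,\rho_0,U_0,E_0>0$ with the following property. For every $\gamma>1$, if $P_0>0$ is small enough, then \eqref{bg} defines a supersonic background with $\dot{\bar U}>0$ on $[0,T_0]$, and $\Z\neq\emptyset$ for every $\theta_0$. If $\gamma\le\gamma_0$, then moreover \eqref{LE} holds and $\dot{\bar M}>0$ on $[0,T_0]$.
\end{theorem}

\begin{remark}
The constant $E_*$ is not optimal. For $\check E<E_0<E_*$ we obtain only Theorems \ref{thm1} and \ref{thm2}(ii), and we do not claim that the field in Theorem \ref{thm3} exceeds $\check E$. We also do not know whether $\dot{\bar M}>0$ excludes resonance when $\gamma$ is not close to $1$.
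\end{remark}

\section{The linearized problem}

Fix a supersonic background and $R\in(0,\R]$. Let $T=\ln\frac{r_2}{r_2-R}$ and $Q=(0,T)\times\T$. From now on $\nabla=(\partial_t,\partial_\theta)$ and $\Delta=\partial_t^2+\partial_\theta^2$. Sobolev norms in $(r,\theta)$ and in $(t,\theta)$ are equivalent. A function on $Q$ is called even or odd according to its behavior under $\theta\mapsto2\theta_0-\theta$. We use the norms
\[
\|w\|_i=\operatorname*{ess\,sup}_{0<t<T}|w(t)|_i,\qquad \|\Psi\|_{Y_i}=\sum_{l\le i}\|\partial_\theta^l\Psi\|_{H^2(Q)},
\]
where $Y_i$ denotes the space of even functions with finite norm. Since $H^1(0,T)\subset C([0,T])$,
\begin{equation}\label{emb}
\|\nabla\Psi\|_{L^2(0,T;H^{i+1})}+\|\Psi\|_{i+1}+\|\nabla\Psi\|_i\le C\|\Psi\|_{Y_i}.
\end{equation}
In particular $Y_2\subset C^1(\overline Q)$.

\subsection{Reduction to an equation for the electric potential}

Regard $\rho$ and $c$ as functions of $(P,S)$. The first four equations of \eqref{EP} are equivalent to
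\[
A_0(W)W_t+A_1(W)W_\theta=\big(U,\ \rho(\Phi_t-V^2),\ \rho(\Phi_\theta+UV),\ 0\big)^{\top},
\]
where
\[
A_0=\begin{pmatrix}\frac U{\rho c^2}&1&0&0\\1&\rho U&0&0\\0&0&\rho U&0\\0&0&0&U\end{pmatrix},\qquad
A_1=\begin{pmatrix}\frac V{\rho c^2}&0&1&0\\0&\rho V&0&0\\1&0&\rho V&0\\0&0&0&V\end{pmatrix}.
\]
Both matrices are symmetric, and $A_0$ is positive definite when $U>c$. Set $B=A_0^{-1}A_1$, $w=W-\bar W$ and $\Psi=\Phi-\bar\Phi$. Subtracting the background equations and using $\bar W_\theta=0$, we obtain the Cauchy problem
\begin{equation}\label{cauchy}
\begin{cases}
w_t+B(\bar W+w)w_\theta=\mathsf C(t)w+\mathsf D(t)\nabla\Psi+\mathcal Q_1(t,w,\nabla\Psi),\\
w|_{t=0}=\mathcal P(\mathbf d,\Psi|_{t=0}).
\end{cases}
\end{equation}
Here $\mathsf C$ and $\mathsf D$ are smooth matrices. The function $\mathcal Q_1$ is smooth, is affine in $\nabla\Psi$, and vanishes to second order at $(w,\nabla\Psi)=0$. The function $\mathcal P$ is obtained by solving $\K=\K_{en}$ for the pressure. It is smooth near the origin, and since $\partial_P\K=1/\rho$,
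\[
\mathcal P(0,0)=0,\qquad \partial_\Psi\mathcal P(0,0)=\mathbf p:=(\rho_0,0,0,0)^\top.
\]
Similarly we write
\[
\hat r^2\big(\rho(\bar W+w)-\bar\rho\big)=\mathbf n(t)\cdot w+\mathcal Q_2(t,w),
\]
where $\mathcal Q_2$ vanishes to second order at $w=0$.

We shall use the standard energy inequality. There is $\delta_0>0$ such that, if $\|W-\bar W\|_{W^{1,\infty}(Q)}\le\delta_0$ and $z\in H^1(Q)$ solves $z_t+B(W)z_\theta=\mathsf Cz+f$, then
\begin{equation}\label{energy}
\|z\|_0\le C\big(|z(0)|_0+\|f\|_{L^2(Q)}\big).
\end{equation}
It follows by multiplying the equation by $A_0(W)z$, integrating over $\T$ and applying Gronwall's lemma, so it requires no restriction on $T$. For $W=\bar W$ the coefficients do not depend on $\theta$. In that case the Cauchy problem is solved by Fourier series, and \eqref{energy} applies to all $\theta$-derivatives of $z$.

Define $\E_0\Psi=w^0$ as the solution of
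\[
w^0_t+B(\bar W)w^0_\theta=\mathsf Cw^0+\mathsf D\nabla\Psi,\qquad w^0|_{t=0}=\mathbf p\,\Psi|_{t=0}.
\]
By \eqref{emb}, \eqref{energy} and the equation itself,
\begin{equation}\label{E0}
\|\E_0\Psi\|_{i+1}\le C\|\Psi\|_{Y_i},\qquad \|\E_0\Psi\|_{H^1(Q)}\le C\|\Psi\|_{Y_0}.
\end{equation}
By uniqueness, the third component of $\E_0\Psi$ is odd and the others are even. Now put
\begin{align*}
\mathcal A\Psi&=\big(\Delta\Psi-\mathbf n\cdot\E_0\Psi,\ \Psi_t|_{t=0},\ \Psi|_{t=T}\big),\\
\mathcal N(w,\Psi)&=\mathbf n\cdot(w-\E_0\Psi)+\mathcal Q_2(t,w).
\end{align*}
The Poisson equation, together with its conditions at the entrance and the exit, becomes
\begin{equation}\label{red}
\mathcal A\Psi=\big(\mathcal N(w,\Psi)-\hat r^2(b-b_0),\ r_2(E_{en}-E_0),\ \Phi_{ex}-\bar\Phi(R)\big).
\end{equation}

The Fourier modes of $\mathcal A$ are governed by \eqref{mode}, as we now show.

\begin{lemma}\label{lem-fourier}
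Let $\Psi=\sum_{j\ge0}\Psi_j(t)\cos k_j(\theta+\theta_0)\in Y_0$ satisfy $\Delta\Psi-\mathbf n\cdot\E_0\Psi=f$ and $\Psi_t|_{t=0}=0$. Then for each $j$ there is $C_j$ such that
\begin{equation}\label{four}
|\Psi_j(t)-\Psi_j(0)\psi_{k_j}(t)|\le C_j\|f\|_{L^2(Q)},\qquad 0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
The entropy component of $\E_0\Psi$ is independent of $t$ and vanishes at $t=0$. We may therefore write $\E_0\Psi=(\bar\rho\bar c^2\nu,\bar Uu,\bar U\tilde v,0)$. The density perturbation is $\bar\rho\nu$, so $\mathbf n\cdot\E_0\Psi=N\nu$. At $t=0$ we have $u=\tilde v=0$ and $\nu=\Psi/c_0^2$.

The linearization of the second equation of \eqref{EP} is $(\bar U^2u+\bar c^2\nu-\Psi)_t=0$. Hence $\Psi=\bar U^2u+\bar c^2\nu$. In terms of $\tilde\mu=u+\nu$ this gives
\[
u=\beta(\Psi-\bar c^2\tilde\mu),\qquad \nu=\beta(\bar U^2\tilde\mu-\Psi).
\]
The linearizations of the first and third equations are
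\[
\tilde\mu_t+\tilde v_\theta=0,\qquad \tilde v_t+(a-1)\tilde v=u_\theta .
\]
Expand $\tilde\mu=\sum\mu_j\cos k_j(\theta+\theta_0)$ and $\tilde v=-\sum v_j\sin k_j(\theta+\theta_0)$, with $v_0=0$. Then $(\Psi_j,\mu_j,v_j)$ solves the system in \eqref{mode} with $k=k_j$, except that the $j$th cosine coefficient of $f$ is added to the right side of the last equation. Its initial values are $\Psi_j(0)$ times those in \eqref{mode}. Variation of constants gives \eqref{four}.
\end{proof}

\subsection{A priori estimates for the Fourier modes}

The following estimate is uniform in $k$. Define the Lipschitz function $h=\min\{1,\bar M^2-1\}$, and set
\begin{gather*}
\ell=\max\Big\{0,\ 1-a+\frac{\dot h}{2h}\Big\},\qquad
\Theta=2\Big(\frac1{c_0^2}+2\max_{[0,T_0]}\beta\Big)\exp\int_0^{T_0}\ell\dd t,\\
\Xi=\int_0^{T_0}N\beta(\Theta\bar U^2+1)\dd t .
\end{gather*}

\begin{proposition}\label{prop-mode}
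If $k\ge0$ and $\Xi\min\{T_0,1/k\}\le\frac13$, then $\psi_k(t)\ge\frac12\cosh kt$ on $[0,T_0]$.
\end{proposition}

\begin{proof}
Let $m=\max_{[0,T_0]}|\psi|/\cosh kt$, so that $m\ge1$, and let $I=\mu^2+hv^2$. By \eqref{mode}, almost everywhere,
\[
\dot I=2k(1-h\beta\bar c^2)\mu v+2kh\beta\psi v+\big(\dot h+2(1-a)h\big)v^2.
\]
Since $\beta\bar c^2=1/(\bar M^2-1)$, the factor $1-h\beta\bar c^2$ vanishes where $h<1$ and lies in $[0,1]$ where $h=1$. Therefore
\[
\dot I\le(k+2\ell)I+2k\beta|\psi|\sqrt I .
\]
Using $|\psi(s)|\le me^{ks}$ and $\int_0^tke^{k(t-s)/2}e^{ks}\dd s\le2e^{kt}$, we get
\[
|\mu(t)|\le\sqrt{I(t)}\le\exp\Big(\int_0^{T_0}\ell\Big)\Big(c_0^{-2}e^{kt/2}+2m\,e^{kt}\max\beta\Big)\le\Theta m\cosh kt.
\]
The last equation of \eqref{mode} gives
\[
\psi(t)=\cosh kt+\int_0^t\frac{\sinh k(t-s)}{k}\,\big[N\beta(\bar U^2\mu-\psi)\big](s)\dd s,
\]
where the kernel is $t-s$ if $k=0$. Moreover,
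\[
\frac{\sinh k(t-s)}{k}\cosh ks\le\frac{\tanh k(t-s)}{k}\cosh kt\le\min\{T_0,1/k\}\cosh kt.
\]
Hence $|\psi/\cosh kt-1|\le m/3$. This forces $m\le3/2$, and then $|\psi/\cosh kt-1|\le1/2$.
\end{proof}

\begin{proof}[Proof that $\Z$ is finite]
By Proposition \ref{prop-mode}, $\psi_k$ has no zero when $k\ge3\Xi$. Each of the finitely many remaining functions $\psi_{k_j}$ is analytic on the compact interval $[0,T_0]$ and equals $1$ at $t=0$. So it has finitely many zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Step 1: The background.}
Let $E_0\ge E_*$, and put $F_1=r_2E_0-b_0r_2^2/2$ and $c_1^2=c_0^2e^{(\gamma-1)T_0}$. Then $F_1\ge2Kc_1^2$. We work on the maximal subinterval of $[0,T_0]$ on which \eqref{bg} has a supersonic solution. There $\dot F\ge-b_0r_2^2e^{-2t}$, so $F\ge F_1$.

Wherever $\bar U\ge U_0$ we have $\bar\rho\le\rho_0e^{T_0}$ and $\bar c^2\le c_1^2$, and hence $a>0$. So $\bar U$ is increasing and these bounds persist. Furthermore,
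\[
\frac{\mathrm d}{\mathrm dt}\bar U^2=2a\bar U^2\ge2(F-\bar c^2)\ge F_1,\qquad\text{so that}\qquad \bar U^2\ge U_0^2+F_1t .
\]
Wherever $\bar M^2\le K$, formula \eqref{mach} gives
\[
\frac{2\dot{\bar M}}{\beta\bar M}=(\gamma+1)F-\bar c^2\big(2+(\gamma-1)\bar M^2\big)\ge(\gamma+1)(F_1-Kc_1^2)>0.
\]
Thus $\bar M\ge M_0$ and $h$ is nondecreasing. Finally, $F\le r_2E_0+\rho_0e^{T_0}r_2^2/2$, which bounds $\bar\Phi$ and $\bar U^2\le2\bar\Phi$. The solution stays in a compact part of the supersonic region, so it exists on $[0,T_0]$.

\textbf{Step 2: Absence of resonance.}
Step 1 gives
\[
\beta\bar U^2\le\Lambda,\qquad \beta\le\frac{\Lambda}{c_0^2},\qquad
\exp\int_0^{T_0}\ell\le\frac{e^{T_0}}{\sqrt{h(0)}}\le e^{T_0}\Lambda^{1/2}.
\]
Hence $\Theta\le6e^{T_0}\Lambda^{3/2}/c_0^2$ and $\beta(\Theta\bar U^2+1)\le7e^{T_0}\Lambda^{5/2}/c_0^2$. Since $N=\hat rJ/\bar U\le r_2J/\sqrt{F_1t}$, we conclude from \eqref{Estar} that
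\[
T_0\,\Xi\le\frac{14\,e^{T_0}\Lambda^{5/2}r_2J\,T_0^{3/2}}{c_0^2\sqrt{F_1}}\le\frac13 .
\]
By Proposition \ref{prop-mode}, $\psi_k>0$ on $[0,T_0]$ for all $k\ge0$. This proves (i).

\textbf{Step 3: Intermediate fields.}
For each $k$, the function $E_0\mapsto\psi_k(T_0)$ is analytic on $(\check E,\infty)$ and positive for $E_0\ge E_*$. Its zeros are therefore isolated. When $E_0$ ranges over a compact subset of $(\check E,\infty)$, the number $\Xi$ stays bounded, so only finitely many $k_j$ can produce a zero. This proves (ii).
\end{proof}

\subsection{Well-posedness of the linearized problem}

Let $X_i$ be the space of even elements of $L^2(0,T;H^i(\T))\times H^{i+1/2}(\T)\times H^{i+3/2}(\T)$.

\begin{proposition}\label{prop-iso}
If $R\notin\Z$, then $\mathcal A:Y_i\to X_i$ is an isomorphism for $i=0$ and $i=2$.
\end{proposition}

\begin{proof}
The cylinder $Q$ has smooth boundary. Hence $\Psi\mapsto(\Delta\Psi,\Psi_t|_{t=0},\Psi|_{t=T})$ is an isomorphism from $Y_0$ onto $X_0$. By \eqref{E0} and Rellich's theorem, $\Psi\mapsto\mathbf n\cdot\E_0\Psi$ is compact from $Y_0$ into $L^2(Q)$. So $\mathcal A:Y_0\to X_0$ is a Fredholm operator of index zero.

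If $\mathcal A\Psi=0$, Lemma \ref{lem-fourier} gives $\Psi_j=\Psi_j(0)\psi_{k_j}$ for all $j$. Since $\Psi_j(T)=0$ and $\psi_{k_j}(T)\neq0$, we get $\Psi=0$. This settles the case $i=0$. The operator $1-\partial_\theta^2$ commutes with $\mathcal A$, and it maps $Y_2$ onto $Y_0$ and $X_2$ onto $X_0$ isomorphically. The case $i=2$ follows.
\end{proof}

\section{Nonlinear stability}

We first solve the Euler equations for a given potential, and compare the solution with its linearization.

\begin{lemma}\label{lem-euler}
There is $\delta_1>0$ such that, if $\Psi\in Y_2$ and $\|\Psi\|_{Y_2}+|\mathbf d|_3\le\delta_1$, then \eqref{cauchy} has a unique solution $w=\E(\Psi)\in C^1(\overline Q)$. Its third component is odd, the others are even, and
\begin{align}
\|w\|_3+\|w_t\|_2&\le C\big(\|\Psi\|_{Y_2}+|\mathbf d|_3\big),\label{w3}\\
\|\mathcal N(w,\Psi)\|_2&\le C\big(\|\Psi\|_{Y_2}^2+|\mathbf d|_3\big).\label{N2}
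\end{align}
\end{lemma}

\begin{proof}
By \eqref{emb}, $|w(0)|_3\le C(\|\Psi\|_{Y_2}+|\mathbf d|_3)$. Suppose first that $\Psi$ and $w(0)$ are smooth. A quasilinear symmetric hyperbolic system on $\T$ with smooth coefficients and data has a local smooth solution. This solution continues as long as its values stay in a compact part of the region where $A_0>0$ and its $C^1$ norm stays bounded; see \cite[Chapter 16, \S\S1--2]{Taylor}.

While $|w|_3$ is below a fixed small constant, the equation gives
\[
|w_t|_2\le C(|w|_3+|\nabla\Psi|_2),
\]
so $W_t$ is bounded, by \eqref{emb}. The right side of the equation in \eqref{cauchy} has $H^3(\T)$ norm at most $C(|w|_3+|\nabla\Psi|_3)$, and $|[\partial_\theta^l,B(W)]w_\theta|_0\le C|w|_3$ for $l\le3$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\sum_{l\le3}\int_\T A_0(W)\partial_\theta^lw\cdot\partial_\theta^lw\dd\theta\le C\big(|w|_3^2+|\nabla\Psi|_3^2\big).
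\]
Gronwall's lemma and \eqref{emb} give \eqref{w3}. For small $\delta_1$ the smallness of $|w|_3$ is thus preserved, and the solution exists on $[0,T]$.

In general, approximate $\Psi$ in $Y_2$ and $w(0)$ in $H^3(\T)$ by smooth functions. The $L^2$ energy inequality for the difference of two solutions shows that the approximate solutions converge in $C([0,T];L^2)$. By interpolation they converge in $C([0,T];H^2)$. The limit solves \eqref{cauchy}, satisfies \eqref{w3}, and has $w_t\in C([0,T];H^1)$. So it belongs to $C^1(\overline Q)$. The same difference inequality gives uniqueness. The parities follow, because the problem is invariant under $\theta\mapsto2\theta_0-\theta$, $V\mapsto-V$.

The function $z=w-\E_0\Psi$ solves
\[
z_t+B(\bar W)z_\theta=\mathsf Cz+\big(B(\bar W)-B(W)\big)w_\theta+\mathcal Q_1(t,w,\nabla\Psi),
\]
with $z(0)=\mathcal P(\mathbf d,\Psi(0))-\mathbf p\Psi(0)$. Since $H^2(\T)$ is an algebra, \eqref{emb} and \eqref{w3} show that the last two terms of the equation, the initial value $z(0)$ and $\mathcal Q_2(t,w)$ are all bounded in $H^2(\T)$ by $C(\|\Psi\|_{Y_2}^2+|\mathbf d|_3)$. Applying \eqref{energy} to $z$, $z_\theta$ and $z_{\theta\theta}$ gives \eqref{N2}.
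\end{proof}

\begin{lemma}\label{lem-diff}
There is $\eta_1>0$ with the following property. For $i=1,2$, let $\Psi_i\in Y_0$, and let $w_i$ solve \eqref{cauchy} with potential $\Psi_i$ and the same $\mathbf d$. If $\|(w_i,\Psi_i)\|_{W^{1,\infty}(Q)}\le\eta\le\eta_1$ for $i=1,2$, then
\begin{align*}
\|w_1-w_2\|_0&\le C\|\Psi_1-\Psi_2\|_{Y_0},\\
\|\mathcal N(w_1,\Psi_1)-\mathcal N(w_2,\Psi_2)\|_{L^2(Q)}&\le C\eta\|\Psi_1-\Psi_2\|_{Y_0}.
\end{align*}
\end{lemma}

\begin{proof}
Put $\Psi=\Psi_1-\Psi_2$, $w^0=\E_0\Psi$, $W_i=\bar W+w_i$ and $z=w_1-w_2-w^0$. Then $z\in H^1(Q)$ and $z_t+B(W_1)z_\theta=\mathsf Cz+f$, where
\[
f=\big(B(\bar W)-B(W_1)\big)w^0_\theta-\big(B(W_1)-B(W_2)\big)\partial_\theta w_2+\mathcal Q_1(t,w_1,\nabla\Psi_1)-\mathcal Q_1(t,w_2,\nabla\Psi_2).
\]
Pointwise we have
\[
|f|\le C\eta\big(|w^0_\theta|+|w^0|+|z|+|\nabla\Psi|\big).
\]
The entrance condition shows that $|\mathbf d|\le C\eta$ pointwise, and so $|z(0)|\le C\eta|\Psi(0)|$. By \eqref{energy} and \eqref{E0}, $\|z\|_0\le C\eta(\|\Psi\|_{Y_0}+\|z\|_0)$. For small $\eta_1$ this gives $\|z\|_0\le C\eta\|\Psi\|_{Y_0}$. Both assertions follow, since $|\mathcal Q_2(t,w_1)-\mathcal Q_2(t,w_2)|\le C\eta|w_1-w_2|$.
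\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The finiteness of $\Z$ was proved in Section 3.2. In Steps 1--4 we assume that $R\notin\Z$.

\textbf{Step 1: Existence.}
Let $\mathcal I_\delta=\{\Psi\in Y_2:\|\Psi\|_{Y_2}\le\delta\}$. By weak compactness this set is closed in $Y_0$. For $\Psi\in\mathcal I_\delta$, let $\mathcal M\Psi$ be $\mathcal A^{-1}$ applied to the right side of \eqref{red}, with $w=\E(\Psi)$. By Proposition \ref{prop-iso} and \eqref{N2},
\[
\|\mathcal M\Psi\|_{Y_2}\le C_1(\sigma+\delta^2).
\]
Take $\delta=2C_1\sigma$. For small $\sigma$, the map $\mathcal M$ sends $\mathcal I_\delta$ into itself. By \eqref{w3}, Lemma \ref{lem-diff} applies with $\eta\le C\sigma$, and Proposition \ref{prop-iso} gives
\[
\|\mathcal M\Psi_1-\mathcal M\Psi_2\|_{Y_0}\le C\sigma\|\Psi_1-\Psi_2\|_{Y_0}.
\]
Hence, for small $\sigma$, there is a fixed point $\Psi$. With $w=\E(\Psi)$, the pair $(\bar W+w,\bar\Phi+\Psi)$ solves \eqref{EP} and satisfies the conditions at the entrance and the exit. The wall conditions hold by parity. Moreover,
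\begin{equation}\label{low}
\|w\|_3+\|w_t\|_2+\|\Psi\|_{Y_2}\le C\sigma,
\end{equation}
which also gives the lower bound for $U-c$.

\textbf{Step 2: Regularity in $t$.}
Differentiate \eqref{cauchy} in $t$. Since $\nabla\Psi_t\in L^2(0,T;H^2)$, \eqref{low} yields $\|w_{tt}\|_{L^2(0,T;H^1)}\le C\sigma$. In particular $w$, and hence $\rho-\bar\rho$, is bounded in $H^2(Q)$ by $C\sigma$. Elliptic regularity for $\Delta\Psi=\hat r^2(\rho-\bar\rho-b+b_0)$, with Neumann data in $H^{5/2}$ and Dirichlet data in $H^{7/2}$, then gives $\|\Psi\|_{H^4(Q)}\le C\sigma$.

Now differentiate \eqref{cauchy} twice in $t$. The functions $w$, $\nabla w$, $\nabla\Psi$ and $\nabla\Psi_t$ are bounded in $L^\infty$ by $C\sigma$. The functions $w_{tt}$, $w_{t\theta}$, $w_{tt\theta}$ and $\nabla\Psi_{tt}$ are bounded in $L^2$ by $C\sigma$. Hence $\|w_{ttt}\|_{L^2(Q)}\le C\sigma$. As $\K$ is a smooth function of $(W,\Phi)$ which vanishes on the background, \eqref{est1} follows. In particular $\Phi\in C^2(\overline{\Omega_R})$.

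\textbf{Step 3: The transported quantities.}
Let $Z$ be $\K$ or $S-S_0$, and let $Z_{en}\in H^4(\T)$ be its entrance value. Let $q$ solve
\[
Uq_t+Vq_\theta=0,\qquad q|_{t=0}=\frac{Z_{en}'}{(\hat r\rho U)|_{t=0}}.
\]
The $H^3$ energy estimate gives $\|q\|_3\le C|Z_{en}|_4$. Recovering the $t$-derivatives from the equation as in Step 2, we obtain $\|q\|_{H^3(Q)}\le C|Z_{en}|_4$. Put
\[
\tilde Z=Z_{en}-\int_0^t\hat r\rho Vq\dd t' .
\]
By the continuity equation, $(\hat r\rho Uq)_t+(\hat r\rho Vq)_\theta=0$. Therefore $\nabla\tilde Z=\hat r\rho q\,(-V,U)$. Thus $\tilde Z$ solves the same transport problem as $Z$, and so $\tilde Z=Z$. Since $H^3(Q)$ is an algebra, the formula for $\nabla\tilde Z$ gives \eqref{est2}.

\textbf{Step 4: Uniqueness.}
Let $(W,\Phi)$ be any solution of Problem \ref{pro} with $\dist(W,\Phi)$ small. Extend $V$ oddly and the other unknowns evenly. Because $V=\Phi_\theta=0$ on $\Gamma_w$, the extended $w$ is Lipschitz and the extended $\Psi$ lies in $Y_0$. The equations \eqref{cauchy} and \eqref{red} hold almost everywhere in $Q$. For two such solutions with the same data and with distance at most $\eta_*$, Lemma \ref{lem-diff} and Proposition \ref{prop-iso} give
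\[
\|\Psi_1-\Psi_2\|_{Y_0}\le C\eta_*\|\Psi_1-\Psi_2\|_{Y_0}.
\]
For small $\eta_*$ we get $\Psi_1=\Psi_2$, and then $w_1=w_2$. After decreasing $\sigma_*$, the solution of Step 1 has distance at most $\eta_*$. This proves (i).

\textbf{Step 5: Resonant lengths.}
Let $(W,\Phi)$ be a solution with the data in (ii), and let $\eta=\dist(W,\Phi)$. The exit condition gives $|\eps|\le\eta$. As $|\eps|\le1$, it suffices to treat the case where $\eta$ is below a fixed small constant. Extend the solution as in Step 4. The Poisson equation gives $\|\Psi\|_{Y_0}\le C(\eta+|\eps|)\le C\eta$. Since $\mathbf d=0$, Lemma \ref{lem-diff} applies with $(w_2,\Psi_2)=(0,0)$ and yields $\|\mathcal N(w,\Psi)\|_{L^2(Q)}\le C\eta^2$.

Finally apply Lemma \ref{lem-fourier} at $t=T$ with $f=\mathcal N(w,\Psi)$. Since $\Psi_j(T)=\eps$ and $\psi_{k_j}(T)=0$, we obtain $|\eps|\le C\eta^2$. This proves (ii).
\end{proof}

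\section{Resonance for accelerating flows}

Theorem \ref{thm3} will follow by perturbation from the pressureless case. The system \eqref{bg} makes sense for $c_0=0$, and it then reads
\begin{equation}\label{cold}
\bar U\dot{\bar U}=F,\qquad \dot F=N-b_0\hat r^2,\qquad N=\hat rJ/\bar U .
\end{equation}

\begin{proposition}\label{prop-cold}
There exist $r_2>r_1>0$, $J>0$ and a solution of \eqref{cold} on $[0,T_0]$ with $b_0=1$, $\bar U>0$ and $F>0$, such that the solution of
\begin{equation}\label{ycold}
\ddot y=N(1-y/\bar U^2),\qquad y(0)=\dot y(0)=0,
\end{equation}
satisfies $y(T_0)<0$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Lagrangian form.}
In this proof a prime denotes the derivative with respect to the travel time $\tau$. Let $\eps>0$, and let $s(\tau)>0$ be a solution of
\begin{equation}\label{s}
2ss''+s^2=1-2\eps\tau
\end{equation}
with $U:=-s'>0$ on an interval $[\tau_-,\tau_+]$. Put
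\[
r_2=s(\tau_-),\qquad r_1=s(\tau_+),\qquad \hat r=s,\qquad J=\eps,\qquad\bar U=U.
\]
Then $\frac{\mathrm d}{\mathrm dt}=\frac sU\frac{\mathrm d}{\mathrm d\tau}$ and $N=\eps s/U$. The function $F=sU'=\frac12(s^2-1+2\eps\tau)$ satisfies $\dot F=N-s^2$. Thus \eqref{cold} holds with $b_0=1$.

Differentiating \eqref{s} gives $U''+(1-U'/s)U=\eps/s$. Suppose that $\zeta$ solves
\begin{equation}\label{zeta}
\zeta''+(1-U'/s)\zeta=2U',
\end{equation}
and put $y=U^2-U\zeta'+U'\zeta$. Then $y'=\eps\zeta/s$, that is, $\dot y=\eps\zeta/U$. Consequently
\[
\ddot y=\frac{\eps s}{U}\,\frac{U\zeta'-U'\zeta}{U^2}=N\Big(1-\frac y{U^2}\Big).
\]
At a zero of $\zeta$ we have $\dot y=0$ and $y=U(U-\zeta')$. We therefore look for two zeros $\tau_-<\tau_+$ of $\zeta$ such that $\zeta'=U$ at $\tau_-$ and $\zeta'>U$ at $\tau_+$.

\textbf{Step 2: The background.}
Solve \eqref{s} on $[-4,4]$ with $s(0)=1$ and $s'(0)=-\eps$. For the expansions we allow small $\eps$ of either sign. Writing $s=1-\eps\tau+\eps^2\varsigma$, we find
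\[
2s\varsigma''+2(1-\eps\tau)\varsigma+\eps^2\varsigma^2+\tau^2=0,\qquad\varsigma(0)=\varsigma'(0)=0 .
\]
So $g=-\varsigma''$ is smooth in $(\tau,\eps)$ near $\eps=0$, and $g(0)=g'(0)=0$. We have
\[
U'=\eps^2g,\qquad U=\eps\Big(1+\eps\int_0^\tau g\Big).
\]
By \eqref{s}, $s=\eps^2g+(1-2\eps\tau+\eps^4g^2)^{1/2}$. Differentiating twice and using $s''=-\eps^2g$, we obtain
\[
g''+g=1+3\eps\tau+\eps^2\Big(\frac{15}2\tau^2-\frac12(g^2)''\Big)+O(\eps^3).
\]
Hence $g=g_0+\eps g_1+\eps^2g_2+O(\eps^3)$, where
\begin{gather*}
g_0=1-\cos\tau,\qquad g_1=3(\tau-\sin\tau),\\
g_2=\tfrac{15}2(\tau^2-2+2\cos\tau)-\tfrac12\tau\sin\tau+\tfrac13(\cos\tau-\cos2\tau).
\end{gather*}
All remainders here and below are uniform in $C^2([-4,4])$. Since $g(0)=g'(0)=0$ and $g_0/\tau^2$ is bounded below on $[-4,4]$, there is $\kappa>0$ such that, for small $\eps$,
\begin{equation}\label{gpos}
g\ge\kappa\tau^2\quad\text{on }[-4,4].
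\end{equation}

\textbf{Step 3: The perturbation.}
Let $\lambda$ range over a bounded interval, and let $z$ solve
\[
z''+z=\eps g\,(2+\eps z/s),\qquad z(0)=2\eps,\qquad z'(0)=-1+\eps^2\lambda .
\]
Then $\zeta=\eps z$ solves \eqref{zeta}, and
\[
\zeta'-U=\eps\chi,\qquad\text{where}\quad\chi=z'-1-\eps\int_0^\tau g .
\]
Expand $z=\sum_{i\le3}\eps^iz_i+O(\eps^4)$ and $\chi=\sum_{i\le3}\eps^i\chi_i+O(\eps^4)$. We have $z_0=-\sin\tau$, and the equations $z_1''+z_1=2g_0$ and $z_2''+z_2=2g_1+g_0z_0$ give
\[
z_1=2-\tau\sin\tau,\qquad z_2=6\tau+\tfrac72\tau\cos\tau-\tfrac16\sin2\tau+\big(\lambda-\tfrac{55}6\big)\sin\tau .
\]
Since $1/s=1+\eps\tau+O(\eps^2)$, the function $z_3$ has zero initial values and satisfies
\[
z_3''+z_3=2g_2+g_1z_0+g_0z_1+\tau g_0z_0=2g_2+p,
\]
where
\[
p=2-2\cos\tau+3\sin^2\tau-5\tau\sin\tau+2\tau\sin\tau\cos\tau .
\]
The integrals over $[0,\pi]$ of $\tau^2\cos\tau$, $\tau\sin\tau$, $\tau\sin\tau\cos\tau$ and $\tau\sin\tau\cos^2\tau$ are $-2\pi$, $\pi$, $-\pi/4$ and $\pi/3$, respectively. Therefore
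\[
\int_0^\pi g_2=\frac52\pi^3-\frac{31}2\pi,\qquad\int_0^\pi g_2\cos\tau=-\frac{173}{24}\pi,\qquad\int_0^\pi p\cos\tau=\frac{11}{12}\pi .
\]
It follows that $z_3'(\pi)=-\int_0^\pi(2g_2+p)\cos\tau=\frac{27}2\pi$. From $\chi_i=z_i'-\int_0^\tau g_{i-1}$ for $i\ge1$ we now obtain
\begin{gather*}
\chi_0=-(1+\cos\tau),\qquad\chi_1=-\tau(1+\cos\tau),\\
\chi_2(\pi)=2+\lambda_0-\lambda,\qquad\chi_2'(\pi)=\frac\pi2,\qquad\chi_3(\pi)=29\pi-\frac52\pi^3,
\end{gather*}
with $\lambda_0=\frac{46}3-\frac32\pi^2$.

By the implicit function theorem, $z$ has simple zeros $\tau_\pm$ near $\pm\pi$, which depend smoothly on $(\eps,\lambda)$. Write $\tau_+=\pi+x$. Since $z_2(\pi)=\frac52\pi$, we have $x+2\eps+\pi\eps x+\frac52\pi\eps^2=O(\eps^3)$, so
\[
x=-2\eps-\frac\pi2\eps^2+O(\eps^3).
\]
Up to errors $O(\eps^4)$, the values at $\tau_+$ are
\[
\chi_0=-2\eps^2-\pi\eps^3,\qquad\eps\chi_1=-2\pi\eps^3,\qquad\eps^2\chi_2=(2+\lambda_0-\lambda)\eps^2-\pi\eps^3 .
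\]
Adding these to $\eps^3\chi_3(\pi)$ gives $\chi(\tau_+)$. The substitution $(\tau,\eps,z)\mapsto(-\tau,-\eps,-z)$ preserves the problems for $s$ and $z$, leaves $\chi$ unchanged, and exchanges the two zeros. Hence
\begin{equation}\label{key}
\chi(\tau_\pm)=(\lambda_0-\lambda)\eps^2\pm\frac{5\pi}2(10-\pi^2)\,\eps^3+O(\eps^4),
\end{equation}
uniformly for $|\lambda-\lambda_0|\le1$.

Fix a small $\eps>0$. By \eqref{key} and the intermediate value theorem, we can choose $\lambda$ so that $\chi(\tau_-)=0$. Then
\[
\chi(\tau_+)=5\pi(10-\pi^2)\eps^3+O(\eps^4)>0,
\]
because $\pi^2<10$. By Step 1, $y$ solves \eqref{ycold} and $y(T_0)<0$.

\textbf{Step 4: Strict acceleration.}
By \eqref{gpos}, $F=\eps^2sg$ is positive except at $\tau=0$. Keep $\eps$ and $\tau_\pm$ fixed. For small $\alpha>0$, replace the initial values in \eqref{s} by
\[
s(0)=\alpha+\sqrt{1+\alpha^2},\qquad s'(0)=-\frac{\eps}{\sqrt{1+\alpha^2}} .
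\]
Then $U'(0)=\alpha$ and $U''(0)=0$. As $\alpha\to0$, the new function $U'$ converges to the old one in $C^2([-4,4])$. So \eqref{gpos} gives $U'\ge\alpha+\frac12\kappa\eps^2\tau^2$ for small $\alpha$, and hence $F>0$. The inequality $y(T_0)<0$ for the solution of \eqref{ycold} persists by continuous dependence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $r_1$, $r_2$, $J$ and $b_0=1$ from Proposition \ref{prop-cold}, and put $U_0=\bar U(0)$, $E_0=F(0)/r_2$ and $\rho_0=J/(r_2U_0)$. Let $a_*=\min F/\bar U^2>0$. Choose $\gamma_0>1$ so close to $1$ that
\[
\frac{\gamma_0-1}{\gamma_0+1}<\min\Big\{a_*,\frac1{2T_0}\Big\}.
\]
Fix $\gamma>1$ and let $P_0\to0$, so that $c_0\to0$. The solution of \eqref{bg} then converges uniformly on $[0,T_0]$ to that of \eqref{cold}. For small $P_0$ it is therefore a supersonic background with $a>0$. If $\gamma\le\gamma_0$, then \eqref{LE} holds, and for small $P_0$ we have $a>\frac{\gamma-1}{\gamma+1}$, so that $\dot{\bar M}>0$ by \eqref{mach}.

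For $k=0$ the system \eqref{mode} gives $\mu\equiv c_0^{-2}$. Thus $y=c_0^2\psi_0$ solves
\[
\ddot y=N\beta(\bar U^2-y),\qquad y(0)=c_0^2,\qquad\dot y(0)=0,
\]
and it converges to the solution of \eqref{ycold}. For small $P_0$ we get $\psi_0(T_0)<0<\psi_0(0)$, so $\psi_0$ has a zero in $(0,T_0)$. Since $k_0=0$ for every $\theta_0$, the corresponding length belongs to $\Z$.
\end{proof}

\end{document}
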